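\documentclass{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}{Proposition}[section]
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Remark}{Remark}[section]
\newtheorem{Definition}{Definition}[section]

\newcommand{\R}{\mathbb{R}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\1}{\mathbf{1}}

\begin{document}

\title{A short existence proof for steady states\\ of a polymerization model}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider polymers which gain monomers, lose monomers and break, in a closed environment. Calvo, Doumic and Perthame proved that a steady size distribution exists when the depolymerization rate decreases with size. We derive their theorem from one application of Schauder's theorem to an explicit map on probability densities. Conservation of mass forces every fixed point of this map to be a steady state, so that no eigenvalue problem and no approximate equation has to be solved. The argument also removes their assumption on the decay of the depolymerization rate at infinity. An example shows that a non-degeneracy condition on this rate, which the original proof uses and which we weaken, cannot be omitted.
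\end{abstract}

\noindent {\bf AMS Class. No.} 35Q92; 35R09; 47H10; 82D60

\section*{Introduction}

\subsection*{Framework and model}

Protein fibrils grown \emph{in vitro} exchange monomers with the surrounding solution and split into shorter fibrils. In the model of Calvo, Doumic and Perthame~\cite{CDP}, the density $u(t,x)$ of polymers of size $x>0$ and the monomer concentration $V(t)$ obey
\begin{equation}\label{eq:model}
\left\{\begin{array}{l}
\displaystyle \frac{\partial u}{\partial t}+\frac{\partial}{\partial x}\big((V(t)-d(x))u\big)+B(x)u=2\int_x^\infty B(y)\kappa(y,x)u(t,y)\,dy,\\[10pt]
\displaystyle V(t)+\int_0^\infty xu(t,x)\,dx=M.
\end{array}\right.
\end{equation}
The data are the total mass $M$, the depolymerization rate $d$, the fragmentation rate $B$, and the law $\kappa(y,\cdot)$ of the size of a fragment issued from a polymer of size $y$. A nucleation flux is prescribed at $x=0$ when $V(t)>d(0)$, and no boundary condition is imposed otherwise.

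For increasing $d$, the polymers concentrate at a single size or turn into dust~\cite[Theorems~1.1--1.3]{CDP}. Our subject is the central result of that paper, \cite[Theorem~1.4]{CDP}: for decreasing $d$, the system has a non-trivial integrable steady state $(\bar V,U)$ with $\bar V<d(0)$. The difficulty is that the speed $\bar V-d(x)$ changes sign, at a critical size which is itself unknown.

\subsection*{Link with earlier work}

\paragraph{Link with the eigenvalue problem.}
The proof in~\cite{CDP} adapts the spectral theory of the growth-fragmentation equation~\cite{DG,BP}. For fixed $V$, the Krein--Rutman theorem is applied to a regularized problem on $[d^{-1}(V)+\varepsilon,R]$. After the limit $\varepsilon\to0$, the eigenfunction is continued across the critical size by a sequence of contraction arguments. The eigenvalue is shown to depend continuously on $V$ and to vanish for some $V$. Estimates uniform in $R$ then allow the limit $R\to\infty$. We know of no other proof. The later studies~\cite{CHY,dCL} concern Lifshitz--Slyozov equations without the breakage integral.

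\paragraph{Link with fixed point methods.}
Steady states of kinetic and coagulation-fragmentation equations have been obtained as fixed points in convex sets defined by moment bounds~\cite{EMR,GPV}. We use such a set, but we replace the evolution semigroup of those works by the map which sends one generation of polymers to the next. Generation operators are classical in population dynamics~\cite{DHM}; see~\cite{CCF} for growth-fragmentation models. Adding a multiple of a fixed positive vector to a positive operator is a device from Krasnosel'skii's theory of cones~\cite{Kr}. See~\cite{Kw} for the relation between that theory and Schauder's theorem, and~\cite{FH} for its use in structured populations.

\paragraph{Mass conservation in place of spectral theory.}
To a probability density $f$ we attach the monomer concentration $V=\int d(x)f(x)\,dx$, for which polymerization and depolymerization balance. We compute the next generation for this $V$ and bring it back to a probability density. If it contains too many polymers, we scale it down; if it contains too few, we add large polymers. At a fixed point, either correction would violate the mass balance, so neither takes place. This observation replaces the whole spectral construction. The a priori estimates we need are versions of those in the proof of~\cite[Theorem~3.3]{CDP}, and we prove them in full.

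\medskip

Section~\ref{sec:main} states the theorem and Section~\ref{sec:proof} contains its entire proof. Section~\ref{sec:ex}, which the proof does not use, gives examples showing how the statement has to be read.

\section{Main result}\label{sec:main}

\subsection{Notations and assumptions}

We write $\R_+=[0,\infty)$. Integrals without limits and the space $L^1$ are taken over $(0,\infty)$, and $|E|$ is the Lebesgue measure of $E$. We assume that
\begin{equation}\label{as:d}
d\in{\cal C}^1(\R_+,\R_+)\ \text{ is strictly decreasing},
\end{equation}
and we set $d(\infty)=\inf d$. The fragmentation rate is measurable and, for some positive constants $A$, $B_m$, $B_M$,
\begin{equation}\label{as:B}
0\le B\le B_M\ \text{ on }\R_+,\qquad B\ge B_m\ \text{ on }[A,\infty).
\end{equation}
Each $\kappa(y,\cdot)$ is a probability measure on $[0,y]$, depending measurably on $y$. For some $c\in(0,1)$,
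\begin{equation}\label{as:k}
2\int z\,\kappa(y,dz)=y,\qquad 2\int z^2\,\kappa(y,dz)\le(1-c)y^2 .
\end{equation}
There is $\gamma>0$ such that, for every $R>0$ and some constant $C_R$,
\begin{equation}\label{as:holder}
B(y)\,\kappa(y,I)\le C_R|I|^\gamma\quad\text{for a.e. $y$ and all intervals } I\subset(0,R).
\end{equation}
All of this is assumed in~\cite[Theorem~1.4]{CDP}. In particular, \eqref{as:holder} is the product of the two bounds $B(y)\le Cy^\gamma$ and $\kappa(y,I)\le C_R(|I|/y)^\gamma$ required there. That theorem also assumes $d(x)-d(\infty)\ge C_dx^{-n}$ for $x\ge1$, which we do not need.

In~\cite{CDP}, ``strictly decreasing'' is used in the sense that $d'<0$ on $\R_+$. Indeed, Step~5 in the proof of Theorem~3.3 there bounds $|d'|$ from below on bounded intervals, and Step~3 in the proof of Theorem~3.2 divides by $d'$. We only require the following consequence of $d'<0$:
\begin{equation}\label{as:nd}
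\begin{array}{c}
\text{every $x\ge0$ has a neighbourhood in $\R_+$ on which}\\
\text{one of the two functions $-d'$, $B$ has a positive lower bound.}
\end{array}
\end{equation}
If no such condition is imposed, the theorem is false; see Proposition~\ref{pr:flat}.

\subsection{Existence of a steady state}

The stationary equations are
\begin{equation}\label{eq:steady}
\big((\bar V-d)U\big)'+BU=2\int B(y)U(y)\kappa(y,\cdot)\,dy,\qquad \int(\bar V-d)U=0.
\end{equation}
The first one is meant in the sense of distributions on $(0,\infty)$, and the second one says that the monomer concentration is at rest.

\begin{Theorem}[Steady distribution of fibrils]\label{th:main}
Assume \eqref{as:d}--\eqref{as:holder}, and assume $d'<0$ or, more generally, \eqref{as:nd}. Then \eqref{eq:steady} has a solution with
$$
d(\infty)<\bar V<d(0),\qquad U\in L^1\big((1+x^2)dx\big),\qquad U\ge0,\qquad \int U=1 .
$$
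For every $M>\bar V$, a positive multiple of $U$ forms with $\bar V$ a steady state of~\eqref{eq:model}.

Moreover, $U>0$ outside a compact subinterval of $(0,\infty)$ containing $d^{-1}(\bar V)$. This interval is a single point if $\kappa(y,\cdot)$ has support $[0,y]$ for all large $y$.
\end{Theorem}

The standing assumption $V(0)>d(0)$ of~\cite{CDP} gives $M>d(0)>\bar V$, so all the masses considered there are covered. As in the construction of~\cite{CDP}, a positive steady state is one with $U\ge0$ and $U\ne0$. For general kernels $U$ may vanish on an interval; see Proposition~\ref{pr:gap}.

The proof relies on three textbook results.
\begin{itemize}
\item \emph{Schauder.} A continuous map from a nonempty closed convex subset of a Banach space into itself, with relatively compact image, has a fixed point.
\item \emph{Helly.} A sequence of functions on an interval, uniformly bounded and of uniformly bounded variation, has a pointwise convergent subsequence.
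\item \emph{Vitali.} A sequence $(U_n)$ in $L^1$ which converges a.e. converges in $L^1$, provided that $\sup_n\int_E|U_n|\to0$ as $|E|\to0$ and $\sup_n\int_R^\infty|U_n|\to0$ as $R\to\infty$.
\end{itemize}

\section{The steady state as a fixed point}\label{sec:proof}

\subsection{The next generation}

For $f\ge0$ we set $m(f)=\int x^2Bf$. By \eqref{as:B},
\begin{equation}\label{eq:tail}
\int_R^\infty f\le\frac{m(f)}{B_mR^2}\qquad\text{for } R\ge A .
\end{equation}
Fix $L\ge A$ with $cB_mL\ge4d(0)$, and let $g=\1_{[L,L+1]}$. For $x\ge L$ we have $cxB(x)\ge4d(0)$, while $2d(0)L\le B_mL^2\le m(g)$. Therefore
\begin{equation}\label{eq:L}
xB(x)>d(0)\quad(x\ge L),\qquad 2d(0)x\le\frac c2\,x^2B(x)+m(g)\quad(x\ge0).
\end{equation}
We work in the set
$$
\K=\Big\{f\in L^1:\ f\ge0,\ \int f=1,\ m(f)\le K\Big\},\qquad K=\frac{2m(g)}{c}.
$$
It is convex, contains $g$, and is closed in $L^1$ by Fatou's lemma.

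To $f\in\K$ we attach a monomer concentration, a critical size and a speed:
$$
V=\int d(x)f(x)\,dx\in\big(d(\infty),d(0)\big),\qquad a=d^{-1}(V),\qquad v=V-d .
$$
Thus $v$ has the sign of $x-a$, $|v|\le d(0)$ and $\int vf=0$. By \eqref{eq:tail}, there is $R_0$ such that $\int_0^{R_0}f\ge\frac12$ for all $f\in\K$. Hence $V\ge\frac12\big(d(R_0)+d(\infty)\big)>d(\infty)$, and so $0<a\le a^*$ with $a^*$ independent of $f$.

The fragments produced by $f$ form the measure $S=2\int B(y)f(y)\kappa(y,\cdot)\,dy$ on $(0,\infty)$. It has total mass at most $2B_M$. By \eqref{as:k} and \eqref{as:holder},
\begin{equation}\label{eq:S}
\int x\,S(dx)=\int xBf,\qquad \int x^2S(dx)\le(1-c)K,\qquad S(I)\le2C_R|I|^\gamma
\end{equation}
for intervals $I\subset(0,R)$. In particular $S$ has no atoms. We let these fragments travel away from $a$, on both sides, until they break or reach size zero.

\begin{Definition}[Next generation]
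For $x\ne a$, let $I_x$ be the open interval with endpoints $a$ and $x$. We define $U=Tf$ by
\begin{equation}\label{eq:T}
|v(x)|\,U(x)=\int_{I_x}\exp\Big(-\int_z^x\frac{B(s)}{v(s)}\,ds\Big)S(dz).
\end{equation}
\end{Definition}

For $z\in I_x$, the sign of $v$ between $z$ and $x$ is that of $x-z$, so the exponential lies in $(0,1]$.

\begin{Lemma}[Balance laws and estimates]\label{lem:est}
For $f\in\K$, the function $U=Tf$ is nonnegative and integrable, $m(U)$ is finite, and
\begin{gather}
(vU)'+BU=S\quad\text{in the sense of distributions on }(0,\infty),\label{eq:lin}\\
\int(xB-v)U=\int xBf,\label{eq:m1}\\
\Big(1-\frac c2\Big)m(U)\le(1-c)K+m(g)\int U.\label{eq:m2}
\end{gather}
The flux $vU$ is bounded by $2B_M$ and has variation at most $4B_M$. Uniformly in $f\in\K$, we have $\int_EU\to0$ as $|E|\to0$ and $\int_R^\infty U\to0$ as $R\to\infty$.
\end{Lemma}

\begin{proof}
The constants $C$ below do not depend on $f$.

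\smallskip\noindent{\em Step 1. The equation.}
On either side of $a$, let $P$ be a primitive of $B/v$. Then \eqref{eq:T} reads $v(x)U(x)=e^{-P(x)}\int_a^xe^{P(z)}S(dz)$, with an oriented integral, and the product rule gives \eqref{eq:lin} away from $a$. Since $|v(x)|U(x)\le S(I_x)\to0$ as $x\to a$, the flux extends continuously by $0$ at $a$. Integrating from $a$, we get
\begin{equation}\label{eq:balance}
|v(x)|\,U(x)+\int_{I_x}BU=S(I_x).
\end{equation}
This yields \eqref{eq:lin} on the whole half-line. It also yields $|v|U\le2B_M$ and $\int BU\le2B_M$, whence the bound on the variation.

\smallskip\noindent{\em Step 2. Integrability.}
By \eqref{as:nd} and the compactness of $[0,a^*]$, there are $b>0$ and $\delta_0\in(0,1)$, independent of $f$, such that one of the inequalities $-d'\ge b$, $B\ge b$ holds throughout $\{x\ge0:|x-a|<\delta_0\}$. On this set, the right-hand side of \eqref{eq:balance} is at most $C|x-a|^\gamma$. In the first case $|v(x)|\ge b|x-a|$, so $U(x)\le C|x-a|^{\gamma-1}$. In the second case $b\int_{I_x}U\le C|x-a|^\gamma$. In both cases, $\int_{|x-a|<\delta}U\le C\delta^\gamma$ for $0<\delta\le\delta_0$.

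For $|x-a|\ge\delta$ we have $|v(x)|\ge\omega(\delta):=\min_{0\le y\le a^*}\big(d(y)-d(y+\delta)\big)>0$. Hence, for every measurable set $E$,
$$
\int_EU\le C\delta^\gamma+\frac{2B_M}{\omega(\delta)}\,|E| .
$$
This proves the claim on small sets. Taking $E=(0,A)$ and using $B_m\int_A^\infty U\le2B_M$, we also find $\int U\le C$.

\smallskip\noindent{\em Step 3. Moments.}
The flux is integrable and has bounded variation, so it tends to $0$ at infinity. Thus \eqref{eq:lin} gives $\int_x^\infty BU=v(x)U(x)+S((x,\infty))$. Let $\varphi$ be nondecreasing and Lipschitz, with $\varphi(0)=0$. Multiplying by $\varphi'$ and using Tonelli's theorem, we obtain
\begin{equation}\label{eq:weak}
\int\varphi BU=\int\varphi'vU+\int\varphi(x)\,S(dx).
\end{equation}
With \eqref{eq:S}, the choice $\varphi=x$ gives \eqref{eq:m1}. For $\varphi=\min(x,R)^2$, we have $\varphi'v\le\frac c2\varphi B+m(g)$ by \eqref{eq:L}, so that
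$$
\Big(1-\frac c2\Big)\int\min(x,R)^2BU\le(1-c)K+m(g)\int U .
$$
Letting $R\to\infty$ gives \eqref{eq:m2}. Hence $m(U)\le C$, and \eqref{eq:tail} controls the tails of $U$.
\end{proof}

\begin{Lemma}[Compactness and continuity]\label{lem:comp}
The map $T:\K\to L^1$ has relatively compact image and is continuous.
\end{Lemma}

\begin{proof}
Let $f_n\in\K$, and let $a_n$, $v_n$, $S_n$, $U_n$ be the corresponding objects. By Lemma~\ref{lem:est} and Vitali's theorem, we only have to consider the a.e. convergence of $U_n$.

By Helly's theorem, along a subsequence $v_nU_n$ converges pointwise and $a_n$ tends to some $a_\infty\in[0,a^*]$. For $x\ne a_\infty$ we have $v_n(x)\to d(a_\infty)-d(x)\ne0$, so $U_n(x)$ converges. This proves compactness.

Suppose now that $f_n\to f$ in $L^1$. Then $v_n\to v$ uniformly, $a_n\to a$, and $S_n-S$ has total variation at most $2B_M\|f_n-f\|_{L^1}$. Fix $x\ne a$. The integrands in \eqref{eq:T}, extended by zero outside the interval of integration, lie in $[0,1]$ and converge to the integrand for $f$ at every $z\ne a$. As $S(\{a\})=0$, dominated convergence gives $U_n(x)\to Tf(x)$.
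\end{proof}

\subsection{Normalization and mass balance}

\begin{proof}[Proof of Theorem~\ref{th:main}]
{\em Step 1. A fixed point.}
For $f\in\K$ we set
$$
\rho=\int Tf,\qquad\theta=\frac1{\max(1,\rho)},\qquad\sigma=(1-\rho)_+,\qquad\Phi(f)=\theta\,Tf+\sigma g .
$$
Since $\theta\rho+\sigma=1$, the function $\Phi(f)$ is a probability density. By \eqref{eq:m2} and $\theta\le1$,
$$
\Big(1-\frac c2\Big)m(\Phi(f))\le(1-c)K+(\theta\rho+\sigma)\,m(g)=\Big(1-\frac c2\Big)K .
$$
So $\Phi$ maps $\K$ into itself. By Lemma~\ref{lem:comp} it is continuous and has relatively compact image. Schauder's theorem provides $f\in\K$ such that
\begin{equation}\label{eq:fixed}
f=\theta U+\sigma g,\qquad U=Tf .
\end{equation}

\noindent{\em Step 2. The normalization is inactive.}
Let $v$ be the speed attached to this $f$. Because of $\int vf=0$ and \eqref{eq:m1}, both $\int(xB-v)f$ and $\int(xB-v)U$ are equal to $\int xBf$. Integrating \eqref{eq:fixed} against $xB-v$ therefore gives
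$$
(1-\theta)\int xBf=\sigma\int(xB-v)\,g .
$$
The last integral is positive, by \eqref{eq:L} and $v\le d(0)$. If $\rho<1$, then $\theta=1$ and $\sigma>0$, which is impossible. Hence $\rho\ge1$ and $\sigma=0$. In particular $U\ne0$, so $S\ne0$ and $\int xBf>0$. It follows that $\theta=1$, that is, $U=f$.

\smallskip\noindent{\em Step 3. Conclusion.}
Take $\bar V=V\in(d(\infty),d(0))$. Equation~\eqref{eq:lin} and $\int vf=0$ are now exactly \eqref{eq:steady}, and $\int x^2U\le A^2+K/B_m$. No boundary condition applies, because $\bar V<d(0)$. The equations \eqref{eq:steady} are linear in $U$, and multiplying $U$ by $(M-\bar V)/\int xU$ gives the total mass $M$.

Finally, by \eqref{eq:T}, $U$ is positive outside the set $\{a\}\cup\{x:S(I_x)=0\}$, which is an interval closed in $(0,\infty)$. Since $\int vU=0$ and $U\ne0$, the function $U$ does not vanish identically on either side of $a$, so this interval is compact. In particular $B(y)U(y)>0$ for large $y$. If $\kappa(y,\cdot)$ has support $[0,y]$ for large $y$, then $S$ charges every nonempty open interval, and the set above reduces to $\{a\}$.
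\end{proof}

\section{Non-degeneracy and positivity: two examples}\label{sec:ex}

The coefficients in this section satisfy \eqref{as:d}--\eqref{as:holder}. They also satisfy the stronger bounds of~\cite{CDP}, with $\gamma=1$:
$$
B(y)\le Cy,\qquad\kappa(y,I)\le C|I|/y,\qquad d(x)-d(\infty)\ge C_dx^{-2}\quad(x\ge1).
$$
We use \eqref{eq:weak}, whose derivation applies to any nonnegative integrable solution of \eqref{eq:steady}, with $v=\bar V-d$ and $S=2\int B(y)U(y)\kappa(y,\cdot)\,dy$. In the first example, \eqref{as:nd} fails only at $x=0$.

\begin{Proposition}[A flat rate may prevent existence]\label{pr:flat}
Let $d(x)=1/(1+x^2)$ and $B(x)=6\min(x,1)$, and let $\kappa(y,\cdot)$ be uniform on $[0,y]$. If $\bar V<d(0)$, the only nonnegative solution of \eqref{eq:steady} in $L^1((1+x^2)dx)$ is $U=0$.
\end{Proposition}

\begin{proof}
Taking $\varphi=\min(x,R)^2$ in \eqref{eq:weak} and letting $R\to\infty$, we get $\int\big(\frac13x^2B-2xv\big)U=0$. The weight is positive, because for $x>0$
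$$
2xv(x)<\frac{2x^3}{1+x^2}\le2x^2\min(x,1)=\frac13x^2B(x).
$$
Hence $U=0$.
\end{proof}

\begin{Proposition}[The distribution may have a gap]\label{pr:gap}
Let $d(x)=1/(1+x)$ and $J=(\frac45,1)$. There are $B$ and $\kappa$, satisfying all the assumptions above, for which every nonnegative integrable solution of \eqref{eq:steady} vanishes on $J$.
\end{Proposition}

\begin{proof}
Let $\kappa(y,\cdot)$ be uniform on $\{z\in[0,y]:z\notin J,\ y-z\notin J\}$. This set is symmetric about $y/2$ and has measure at least $y/2$. So $\kappa(y,\cdot)$ has mean $y/2$ and density at most $2/y$, and it gives mass at least $\frac12$ to any subset of $[0,y]$ of measure $3y/4$. Using the subset $[y/8,7y/8]$, we find
$$
y^2-2\int z^2\kappa(y,dz)=2\int z(y-z)\,\kappa(y,dz)\ge\frac7{64}\,y^2,
$$
so \eqref{as:k} holds. For $y>1$, set
$$
h(y)=y-1-2\int(z-1)_+\,\kappa(y,dz)=2\int\Big(\frac{y-1}{y}\,z-(z-1)_+\Big)\kappa(y,dz).
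$$
The last integrand is a tent function on $[0,y]$ of height $(y-1)/y$. It exceeds a quarter of its height on a set of measure $3y/4$, whence $\frac{y-1}{4y}\le h(y)\le\frac{2(y-1)}{y}$. We take $B=0$ on $[0,1]$ and $B=(d(1)-d)/h$ on $(1,\infty)$. Then $\frac18\le B\le2$ on $(1,\infty)$.

With $\varphi=(x-1)_+$, identity \eqref{eq:weak} becomes $\int_1^\infty BhU=\int_1^\infty vU$, that is,
$$
\big(\bar V-d(1)\big)\int_1^\infty U=0 .
$$
If the integral vanishes, then $BU=0$ and $S=0$. The flux $vU$ is then constant and integrable, so $U=0$. Otherwise $\bar V=d(1)$. Since $B$ and $S$ vanish on $J$, the function $(d(1)-d)U$ is constant there, and the integrability of $U$ near $x=1$ forces this constant to be zero.
\end{proof}

\begin{Remark}
Condition \eqref{as:nd} cannot be dropped at a positive size either. Take the uniform kernel on $[0,y]$, for which $h(y)=(y-1)/y$, and a strictly decreasing $d\in{\cal C}^2$ with $d'(1)=0$. Define $B$ as in the last proof. A nonzero nonnegative integrable solution would again have $\bar V=d(1)$, and $(vU)'$ would be a positive constant on $(0,1)$. As $|v(x)|\le C(1-x)^2$ there, $U$ could not be integrable near $x=1$.
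\end{Remark}

\section*{Conclusion}

The steady state of Calvo, Doumic and Perthame is a fixed point of the explicit formula \eqref{eq:T}, which treats both sides of the critical size at once. Three balance laws carry the proof. The number of polymers controls the solution near the critical size, the second moment provides the invariant set, and the mass shows that the normalization is inactive. Like the original argument, this one gives neither uniqueness of the steady state nor convergence towards it.

\begin{thebibliography}{99}

\bibitem{CDP} J.~Calvo, M.~Doumic and B.~Perthame, Long-time asymptotics for polymerization models, \emph{Comm. Math. Phys.} 363 (2018), 111--137. Statement numbers refer to arXiv:1707.09777.

\bibitem{CHY} J.~Calvo, E.~Hingant and R.~Yvinec, Long-time asymptotic of the Lifshitz--Slyozov equation with nucleation, arXiv:2305.12560.

\bibitem{CCF} F.~Campillo, N.~Champagnat and C.~Fritsch, Links between deterministic and stochastic approaches for invasion in growth-fragmentation-death models, arXiv:1509.08619.

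\bibitem{dCL} F.~da Costa and S.~Loin, Concentration and oscillations in an irreversible Lifshitz--Slyozov model, arXiv:2612.08896.

\bibitem{DHM} O.~Diekmann, J.~A.~P.~Heesterbeek and J.~A.~J.~Metz, On the definition and the computation of the basic reproduction ratio $R_0$ in models for infectious diseases in heterogeneous populations, \emph{J. Math. Biol.} 28 (1990), 365--382.

\bibitem{DG} M.~Doumic Jauffret and P.~Gabriel, Eigenelements of a general aggregation-fragmentation model, \emph{Math. Models Methods Appl. Sci.} 20 (2010), 757--783.

\bibitem{EMR} M.~Escobedo, S.~Mischler and M.~Rodriguez Ricard, On self-similarity and stationary problem for fragmentation and coagulation models, \emph{Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire} 22 (2005), 99--125.

\bibitem{FH} J.~Z.~Farkas and P.~Hinow, Steady states in hierarchical structured populations with distributed states at birth, arXiv:1004.3968.

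\bibitem{GPV} I.~M.~Gamba, V.~Panferov and C.~Villani, On the Boltzmann equation for diffusively excited granular media, \emph{Comm. Math. Phys.} 246 (2004), 503--541.

\bibitem{Kr} M.~A.~Krasnosel'skii, \emph{Positive Solutions of Operator Equations}, Noordhoff, Groningen, 1964.

\bibitem{Kw} M.~K.~Kwong, On Krasnoselskii's cone fixed point theorem, \emph{Fixed Point Theory Appl.} (2008), Article ID 164537.

\bibitem{BP} B.~Perthame, \emph{Transport Equations in Biology}, Birkh\"auser, Basel, 2007.

\end{thebibliography}

\end{document}
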